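\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{\bf Remarks}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On a linear independence measure for $1$, $\zeta(2)$ and $\zeta(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $|a_0+a_1\zeta(2)+a_2\zeta(3)|>H^{-24}$ for all integers $a_0,a_1,a_2$ whose largest absolute value $H$ is sufficiently large. In particular, $\zeta(3)/\pi^2$ is not a Liouville number: its irrationality exponent is at most $25$. We also deduce that the diophantine exponent of Dauguet and Zudilin for $\zeta(2)$ and $\zeta(3)$ is finite for every value of its parameter. The proof uses Hankel determinants of Barnes integrals.
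\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{Ap} of the irrationality of $\zeta(2)$ and $\zeta(3)$ is quantitative: it bounds the irrationality exponents of both numbers. Here the exponent $\mu(\xi)$ of an irrational number $\xi$ is the infimum of those $\mu$ for which $|\xi-p/q|>q^{-\mu}$ whenever $q$ is large. Ap\'ery's bounds have been lowered many times, notably by Rhin and Viola \cite{RV} and by Zudilin \cite{Zu14}. Recent estimates are $\mu(\zeta(2))<4.62675$ in \cite{CMF} and $\mu(\zeta(3))<4.62$ in \cite{DR}.

The two numbers are harder to treat together. Dauguet and Zudilin \cite{DZ} obtained a lower bound for $|a_0+a_1\zeta(2)+a_2\zeta(3)|$, but only for small rational coefficients with prescribed denominators. Their conditions exclude integer coefficients, and they left the linear independence of $1$, $\zeta(2)$ and $\zeta(3)$ open.

In September 2026, Fauzan \cite{Fa} proved the irrationality of $\zeta(5)$ by means of Hankel determinants. With this method Tang \cite{Ta} proved, in a Lean formalisation, that $1$, $\zeta(2)$ and $\zeta(3)$ are linearly independent over $\Q$, and Lai \cite{Lai} did the same for $1$, $\zeta(3)$ and $\zeta(4)$. For the latter triple, Leibtag et al.\ \cite{CMF} showed that every nonzero rational combination of $\zeta(3)$ and $\zeta(4)$ has irrationality exponent below $66.3$.

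\medskip
Our result is a lower bound for all linear forms in $1$, $\zeta(2)$ and $\zeta(3)$, with no condition on the coefficients.

\begin{theorem}\label{th}
There is a constant $H_0$ such that
$$
|a_0+a_1\zeta(2)+a_2\zeta(3)|>H^{-24}
$$
for all $(a_0,a_1,a_2)\in\Z^3$ with $H=\max\{|a_0|,|a_1|,|a_2|\}\ge H_0$.
\end{theorem}

Theorem~\ref{th} contains Tang's theorem, since a linear relation can be multiplied by a large integer. It also gives $\mu(\zeta(3)/\pi^2)\le25$. We know of no bound of the form $H^{-C}$ for this triple in the literature, although some recent work in the subject circulates only informally. The theorem falls well short of the expected truth, in which $24$ is replaced by any number greater than~$2$.

\medskip
To the form $\Lambda=a_0+a_1\zeta(2)+a_2\zeta(3)$ and a large integer $n$ we attach Hankel determinants $\Delta_h\in\Q$ of sizes $h=3n,\dots,3n+3$. At least one of them is nonzero. For that one, a study of its prime factors gives
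$$
\log|\Delta_h|\ge6n^2\log(4n)-37.404\,n^2+o(n^2).
$$
If $|\Lambda|\le He^{-24.86n}$, an integral representation gives
$$
\log|\Delta_h|\le6n^2\log(4n)-40.406\,n^2+h\log H+o(n^2).
$$
Both error terms are independent of $a_0,a_1,a_2$, and the two bounds are incompatible when $n$ is slightly larger than $\log H$.

The determinant method is Fauzan's; Hankel determinants were used earlier for irrationality questions in \cite{Zu17}. To our recollection, the rational function \eqref{R} below and the size $3n$ are, up to a shift, those used by Tang. Grouping the poles by residue classes modulo a prime follows \cite{Fa,Lai}. The nonvanishing argument adapts that of Fischler, Lai, Sprang and Zudilin \cite[\S\,5]{FLSZ}, and a signed measure is used in an energy inequality in \cite{DR}. Our contribution is to make every step uniform in the coefficients, and sharp enough to give a moderate exponent. The numerical work amounts to a few logarithms and square roots.

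\medskip
In \S\,\ref{HD} we construct the determinants and estimate them from both sides. In \S\,\ref{LF} we prove their nonvanishing and deduce Theorem~\ref{th}. The consequences for diophantine exponents are in \S\,\ref{DE}.

\section{Hypergeometric determinants}\label{HD}

Throughout, $a_0,a_1,a_2$ are integers with $(a_1,a_2)\ne(0,0)$, and $H$ and $\Lambda$ are as above. The integer $n$ is large, and $3n\le h\le3n+3$. All implied constants, and all terms $o(\cdot)$ as $n\to\infty$, are independent of $a_0,a_1,a_2$. We write $(t)_n=t(t+1)\dotsb(t+n-1)$ and $S_k(j)=\sum_{m=1}^jm^{-k}$.

\subsection{Barnes integrals}

For a rational function $g$ without poles in $\Re t>0$, put
$$
V(g)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\biggl(\frac\pi{\sin\pi t}\biggr)^2g(t)\,\d t.
$$
For integers $l,j\ge0$ and $k\ge1$ we have
\begin{equation}\label{V}
V\biggl(\binom{t-1}l\biggr)=\frac{(-1)^l}{l+1},
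\qquad
V\biggl(\frac1{(t+j)^k}\biggr)=k\bigl(\zeta(k+1)-S_{k+1}(j)\bigr).
\end{equation}
The first formula is \cite[Lemma~1]{DZ}. The second follows by summing the residues at $t=1,2,\dots$\,. By Newton's interpolation formula, every polynomial $G$ therefore satisfies
\begin{equation}\label{Newton}
V(G)=\sum_{l=0}^{\deg G}\frac1{l+1}\sum_{m=0}^l(-1)^m\binom lmG(m+1).
\end{equation}

Let $\mathcal F$ be the $\Q$-vector space spanned by $\Q[t]$ and the fractions $1/(t+j)$, $j=0,1,2,\dots$\,. Define a linear map $L\colon\mathcal F\to\Q$ by
\begin{gather*}
L(G)=V(2a_1G-a_2G')\quad\text{for }G\in\Q[t],\\
L\biggl(\frac1{t+j}\biggr)=\lambda_j=-2\bigl(a_0+a_1S_2(j)+a_2S_3(j)\bigr).
\end{gather*}

\begin{lemma}\label{basic}
For every $g\in\mathcal F$,
\begin{gather}
L(g)=V(2a_1g-a_2g')-2\Lambda\sum_{j\ge0}\Res_{t=-j}g(t),\label{analytic}\\
L(g(t+1))-L(g(t))=2a_1g'(1)-a_2g''(1).\label{shift}
\end{gather}
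\end{lemma}

\begin{proof}
Formula \eqref{analytic} is the definition of $L$ for polynomials, and follows from \eqref{V} for $g=1/(t+j)$. For $g=1/(t+j)$, both sides of \eqref{shift} equal $-2a_1(j+1)^{-2}-2a_2(j+1)^{-3}$. For polynomials, \eqref{shift} follows from $V(G(t+1))-V(G(t))=G'(1)$, which is checked on $G=\binom{t-1}l$ by \eqref{V}.
\end{proof}

\subsection{Construction of the determinants}

Set
\begin{equation}\label{R}
R(t)=\frac{(t-n)_n^3}{(t)_{4n}}=\sum_{j=0}^{4n-1}\frac{r_j}{t+j},
\qquad
|r_j|=\frac{(j+n)!^3}{j!^4\,(4n-1-j)!}.
\end{equation}
This function has triple zeroes at $t=1,\dots,n$ and simple poles at $t=0,-1,\dots,1-4n$. For $m\ge1$ define
$$
\Delta_m=\det\bigl(L(R(t)t^{k+l})\bigr)_{0\le k,l<m}\in\Q,
$$
and put $\Delta_0=1$. If $P_k$ is any monic polynomial of degree $k$, for each $k$, then also $\Delta_m=\det\bigl(L(RP_kP_l)\bigr)$. We shall choose these polynomials differently for different primes.

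\subsection{Arithmetic of the determinants}

Let $p\le6n$ be a prime, and define $e\ge1$ by $p^e\le6n<p^{e+1}$. For $\rho\in\Z$ and $g\in\Q(t)$, let $\|g\|_\rho$ be the $p$-adic Gauss norm of $g(\rho+p^ex)$ as a rational function of~$x$. For a polynomial in $x$ this is the largest $p$-adic absolute value of a coefficient. The norm is multiplicative and ultrametric, and
$$
\|t-m\|_\rho=\max\{|\rho-m|_p,\,p^{-e}\}\quad\text{for }m\in\Z.
$$

\begin{lemma}\label{Gauss}
If $P\in\Q[t]$ and $\deg P\le2h-2$, then
$$
|L(RP)|_p\le p^{2e}\max_\rho\|RP\|_\rho.
$$
\end{lemma}

\begin{proof}
Write $g=RP=G+\sum_jc_j/(t+j)$, where $G$ is a polynomial of degree less than $6n-1$, and put $N=\max_\rho\|g\|_\rho$. For distinct $i,j\in[0,4n)$ we have $0<|i-j|<p^{e+1}$, so that $|i-j|_p=\|t+i\|_{-j}$. Hence
$$
|c_j|_p\le\|(t+j)g\|_{-j}\le p^{-e}N.
$$
As $|\lambda_j|_p\le p^{3e}$, the poles contribute at most $p^{2e}N$.

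The bound for $c_j$ also gives $\|c_j/(t+j)\|_\rho\le N$, and so $\|G\|_\rho\le N$, for every~$\rho$. Thus $|G(\rho)|_p\le N$ and $|G'(\rho)|_p\le p^eN$ for all $\rho\in\Z$. The denominators $l+1$ in \eqref{Newton} are less than $p^{e+1}$. Therefore $|L(G)|_p\le p^{2e}N$.
\end{proof}

\begin{lemma}\label{small}
For $p\le\sqrt{6n}$,
$$
\ord_p\Delta_h\ge\frac{h(h-n)}{p-1}-O\biggl(\frac{n\log n}{\log p}\biggr).
$$
\end{lemma}

\begin{proof}
Among $k$ consecutive integers, at least $\lfloor k/p^r\rfloor$ are divisible by $p^r$. It follows that $\|\binom tk\|_\rho\le1$ for $k<p^{e+1}$ and all~$\rho$. The function
$$
\hat R(t)=\frac{(4n-1)!}{n!^3}R(t)=\binom{t-1}n^3\,\sum_{j=0}^{4n-1}\frac{(-1)^j}{t+j}\binom{4n-1}j
$$
therefore has $\|\hat R\|_\rho\le p^e$. By Lemma~\ref{Gauss}, every entry of the determinant in
$$
\Delta_h=\biggl(\frac{n!^3}{(4n-1)!}\biggr)^h\prod_{k<h}k!^2\cdot\det\biggl(L\biggl(\hat R\binom tk\binom tl\biggr)\biggr)_{0\le k,l<h}
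$$
has order at least $-3e$. It remains to use $\ord_pm!=m/(p-1)+O(\log n/\log p)$ for $m\le4n$.
\end{proof}

Put $\omega(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of~$x$.

\begin{lemma}\label{middle}
For $\sqrt{6n}<p\le6n$,
$$
\ord_p\Delta_h\ge\frac{h(h-n)}p-3h-\frac p4\biggl(4\omega\Bigl(\frac{4n}p\Bigr)+12\omega\Bigl(\frac np\Bigr)-3\omega\Bigl(\frac{5n}p\Bigr)\biggr).
$$
\end{lemma}

\begin{proof}
Here $e=1$. For $0\le\rho<p$, let $X_\rho$ and $Y_\rho$ be the numbers of integers congruent to $\rho$ modulo $p$ in $[1,n]$ and in $[1-4n,0]$, respectively. Then $\|R\|_\rho=p^{-\nu_\rho}$, where $\nu_\rho=3X_\rho-Y_\rho$ and $\sum_\rho\nu_\rho=-n$.

Choose $\rho_0,\rho_1,\dots$ inductively as follows. Let $m_\rho(k)$ be the number of $l<k$ with $\rho_l=\rho$. Take for $\rho_k$ a class which minimises $\nu_\rho+2m_\rho(k)$, and call the minimum~$w_k$. With $P_k=\prod_{l<k}(t-\rho_l)$ we get
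$$
\|RP_kP_l\|_\rho\le p^{-(w_k+w_l)/2}\quad\text{for all }\rho.
$$
Write $m_\rho=m_\rho(h)$. Lemma~\ref{Gauss} and the Cauchy--Schwarz inequality give
\begin{align*}
\ord_p\Delta_h&\ge\sum_{k<h}(w_k-2)=\sum_\rho\Bigl(m_\rho+\frac{\nu_\rho}2\Bigr)^2-\frac14\sum_\rho\nu_\rho^2-3h\\
&\ge\frac{h(h-n)}p-3h-\frac p4\operatorname{Var}(\nu),
\end{align*}
where the variance is taken over the $p$ classes.

The quantities $X$, $Y$ and $X+Y$ count the elements of a class in intervals of $n$, $4n$ and $5n$ consecutive integers. Their variances are thus $\omega(n/p)$, $\omega(4n/p)$ and $\omega(5n/p)$. Finally,
$$
\operatorname{Var}(3X-Y)=12\operatorname{Var}X+4\operatorname{Var}Y-3\operatorname{Var}(X+Y).\qedhere
$$
\end{proof}

For larger primes only a few of the numbers $\lambda_j$ have $p$ in the denominator, and we can do better.

\begin{lemma}\label{large}
If $p>5n+6$, then $\ord_p\Delta_h\ge0$. If $5n/3<p\le5n+6$, then
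$$
-\ord_p\Delta_h\le O(1)+\begin{cases}
12n-3p&\text{for }5n/3<p\le2n,\\
3p&\text{for }2n<p\le5n/2,\\
15n-3p&\text{for }5n/2<p\le3n,\\
21n-5p&\text{for }3n<p\le4n,\\
5n-p&\text{for }p>4n.
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j^*+\lambda_j^{**}$, where $\lambda_j^{**}$ collects the terms of $S_2(j)$ and $S_3(j)$ with $p\mid m$. Then $\lambda_j^{**}=0$ for $j<p$, and $\ord_p\lambda_j^{**}\ge-3$. The numbers $\lambda_j^*$ are $p$-integral. They satisfy $\lambda_{j+p}^*\equiv\lambda_j^*\pmod p$, because $\sum_{m=1}^{p-1}m^{-k}\equiv0\pmod p$ for $k=2,3$ and $p\ge5$.

Let $P\in\Z[t]$ have degree at most $2h-2$, and let $G\in\Z[t]$ be the polynomial part of $RP$. Then
\begin{equation}\label{three}
L(RP)=L(G)+\sum_jr_jP(-j)\lambda_j^*+\sum_{j\ge p}r_jP(-j)\lambda_j^{**}.
\end{equation}
We examine the three terms in turn.

By \eqref{Newton}, $\ord_pL(G)\ge-1$. Moreover $L(G)$ is $p$-integral if $\deg G<p-1$, that is, if $\deg P<p+n-1$.

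In the second term, group the indices $j\in[0,4n)$ by their residue $\rho\in[0,p)$. Each class has $Y\le3$ elements, and $Y\le2$ if $p>2n$. The sum over a class is a divided difference of order $Y-1$, at the nodes $-j$, of the product of $\lambda_j^*$ and $R(t)P(t)\prod_{j\equiv\rho}(t+j)$. The latter function is a power series in $t+\rho$ over $\Z_p$, so its divided differences are $p$-integral. By the congruence above, the divided differences of $\lambda_j^*$ of orders $0$ and $1$ are $p$-integral, and that of order $2$ has $\ord_p\ge-1$. By Leibniz's rule, the second term of \eqref{three} has order at least $-1$, and it is $p$-integral if $p>2n$.

For the third term, call the class $\rho$ \emph{ordinary} if $\rho<p-n$. In an ordinary class, $\ord_pr_j=1-Y$. In any other class one of the triple zeroes of $R$ is congruent to $-j$, so $\ord_pr_j=4-Y$. Classes with $Y=3$ have $\rho<4n-2p<p-n$ and are ordinary. Hence the other classes contribute terms of order at least $-1$. They contribute nothing if $p>5n/2$, since then they contain no $j\ge p$.

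List the indices $j\ge p$ of the ordinary classes as $j_0,\dots,j_{f-1}$, and attach weights $c_0\ge\dots\ge c_{f-1}$ to them, in this order:
\begin{itemize}
\item one index from each class with $Y=3$, with weight $5$;
\item the index from each class with $Y=2$, with weight $4$;
\item the remaining index from each class with $Y=3$, with weight $3$.
\end{itemize}
For $p<2n$ there are $4n-2p$ ordinary classes with $Y=3$, and $3p-5n$ with $Y=2$. For $2n<p<4n$ there are $\min\{4n-p,p-n\}$ ordinary classes with $Y=2$, and for $p>4n$ there are none. In all cases $f\le h$. Put
$$
P_k=\prod_{m<k}(t+j_m)\quad\text{for }k\le f,\qquad P_k=t^{k-f}P_f\quad\text{for }k>f.
$$
Take $P=P_kP_l$ in \eqref{three}. The term $j=j_m$ of the third sum vanishes unless $k,l\le m$. We claim that it then has order at least $-(c_k+c_l)/2$. It suffices to check that
$$
Y+2-2\ord_pP_k(-j_m)\le c_k\quad\text{for }k\le m.
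$$
If $Y=2$, this holds because $c_k\ge c_m=4$. If $Y=3$, then either $c_k=5$, or $P_k$ contains the factor belonging to the first listed index of this class, in which case the left-hand side is at most $3\le c_k$. This proves the claim.

Setting $c_k=1$ for $k\ge f$, we obtain $\ord_pL(RP_kP_l)\ge-(c_k+c_l)/2$ for all $k,l$. Hence
$$
-\ord_p\Delta_h\le h+\sum_{k<f}(c_k-1).
$$
With the counts above, this gives the first three cases of the lemma.

For $p>3n$ set instead $c_k=0$ for $k\ge f$. The same lower bound for the order of $L(RP_kP_l)$ then holds when $k+l<p+n-1$, and it fails by at most $1$ otherwise. In each term of the expansion of the determinant, at most $\max\{0,2h-n-p\}$ factors have $k+l\ge p+n-1$. Therefore
$$
-\ord_p\Delta_h\le4\max\{0,4n-p\}+\max\{0,2h-n-p\},
$$
which gives the remaining assertions.
\end{proof}

\begin{proposition}\label{lower}
If $\Delta_h\ne0$, then
$$
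\log|\Delta_h|\ge6n^2\log(4n)-37.404\,n^2+o(n^2).
$$
\end{proposition}

\begin{proof}
We have $\log|\Delta_h|=\sum_p\ord_p\Delta_h\cdot\log p$. We apply Lemma~\ref{small} for $p\le\sqrt{6n}$, Lemma~\ref{middle} for $\sqrt{6n}<p\le5n/3$, and Lemma~\ref{large} for $p>5n/3$. We use the prime number theorem, together with its consequence
$$
\sum_{p\le x}\frac{\log p}{p-1}=\log x-\gamma+o(1),
$$
where $\gamma$ is Euler's constant.

The error terms in Lemma~\ref{small} contribute $O(n^{3/2}\log n)$. The first terms in Lemmas~\ref{small} and~\ref{middle} contribute
$$
6n^2\bigl(\log(5n/3)-\gamma\bigr)+o(n^2)=6n^2\log(4n)-6\bigl(\gamma+\log\tfrac{12}5\bigr)n^2+o(n^2).
$$
The term $-3h$ contributes $-15n^2+o(n^2)$. The five ranges of Lemma~\ref{large} contribute
$$
-\Bigl(\frac{13}6+\frac{27}8+\frac{27}8+\frac72+\frac12\Bigr)n^2+o(n^2)=-\frac{155}{12}n^2+o(n^2).
$$

For the last term of Lemma~\ref{middle}, put $\Psi(a)=\int_a^\infty\omega(x)x^{-3}\,\d x$. Then $\int_0^{5/3}y\,\omega(c/y)\,\d y=c^2\Psi(3c/5)$. The identity
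$$
\int_j^{j+1}\frac{\omega(x)}{x^3}\,\d x=\frac1{2j}+\frac1{2(j+1)}-\log\frac{j+1}j
$$
gives $\Psi(1)=\gamma-\frac12$. From this we get
\begin{gather*}
\Psi(\tfrac35)=\gamma+\tfrac16-\log\tfrac53,\qquad
\Psi(3)=\gamma-\tfrac53+\log3,\\
\Psi(\tfrac{12}5)=\Psi(3)+\tfrac{11}{48}-\log\tfrac54.
\end{gather*}
The last term thus contributes $-Wn^2+o(n^2)$, where
$$
W=\tfrac14\bigl(64\Psi(\tfrac{12}5)+12\Psi(\tfrac35)-75\Psi(3)\bigr)=0.7703\dots\,.
$$
Altogether, $6(\gamma+\log\frac{12}5)+15+\frac{155}{12}+W=37.4031\dots$\,.
\end{proof}

\subsection{Growth of the determinants}

We shall integrate along a vertical line near $\Re t=4n/5$, and rescale by $4n$. The size of the integrand on this line, and the size of the residues $r_j$, are governed by
\begin{align*}
Q(y)&=2\pi|y|+\int_{1/5}^{6/5}\log|u+iy|\,\d u-3\int_{-1/20}^{1/5}\log|u+iy|\,\d u,\\
\varphi(v)&=3(v+\tfrac14)\log(v+\tfrac14)-4v\log v-(1-v)\log(1-v)+\tfrac14,
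\end{align*}
for $y\in\R$ and $0\le v\le1$, respectively.

\begin{lemma}\label{potential}
There are a real number $\ell$ and a signed measure $\sigma$ on a segment of the imaginary axis, of total mass $3/4$ and with $|\sigma|$ of finite logarithmic energy, such that the potential $U(z)=\int\log|z-z'|\,\d\sigma(z')$ is uniformly continuous on $\C$ and
\begin{enumerate}
\item[(i)] $2U(iy)-Q(y)\le\ell$ for all $y\in\R$;
\item[(ii)] $2U(-v-\frac15)+\varphi(v)\le\ell+6.213$ for $0\le v\le1$;
\item[(iii)] $\frac34\ell-I<-2.5254$, where $I=\int U\,\d\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b=19/40$. For $u\ge0$ put $s=s(u)=\sqrt{u^2+b^2}$ and $\xi=\xi(u)=(s-u)/b$. We use three pairs $(c_m,\kappa_m)$, and write $s_m=s(c_m)$ and $\xi_m=\xi(c_m)$. Their values, rounded to six places, are
$$
\begin{array}{c|cccc}
m&c_m&\kappa_m&s_m&\xi_m\\\hline
1&6/5&1&1.290591&0.190718\\
2&1/5&-4&0.515388&0.663975\\
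3&1/20&-3&0.477624&0.900262
\end{array}
$$
In this notation $Q(y)=2\pi|y|+\sum_m\kappa_m\int_0^{c_m}\log|u+iy|\,\d u$. Hence
\begin{equation}\label{Qd}
Q(y)-Q(0)=\int_0^\infty d(u)\log\Bigl(1+\frac{y^2}{u^2}\Bigr)\d u,
\qquad
d=2+\frac12\sum_m\kappa_m\mathbf 1_{(0,c_m)}.
\end{equation}
The step function $d$ takes the values $-1$, $\frac12$, $\frac52$, $2$ on the four intervals cut out by $\frac1{20}$, $\frac15$, $\frac65$.

For $k\ge1$ put $M_k=\int_0^\infty d(u)\xi^{2k}\,\d u$. The substitution $u=\frac b2(\xi^{-1}-\xi)$ gives
$$
M_k=\frac b2(e_{2k-1}+e_{2k+1}),\qquad
e_r=\frac1r\Bigl(-1-\frac12\xi_1^r+2\xi_2^r+\frac32\xi_3^r\Bigr).
$$
Numerically, $M_1,\dots,M_4$ are $0.429509$, $0.060438$, $0.001211$, $-0.015366$, to within $10^{-6}$. For $r\ge7$ we have $-1<re_r<0$, and so $|M_k|<0.24/k$ for $k\ge5$.

Define $\sigma$ on the segment $z=ib\cos\theta$, $0\le\theta\le\pi$, by
$$
\d\sigma=\frac1\pi\biggl(\frac34+2\sum_{k\ge1}(-1)^kM_k\cos2k\theta\biggr)\d\theta.
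$$
The density is square integrable in $\theta$, so $|\sigma|$ has finite energy. For $z=\frac{ib}2(w+w^{-1})$ with $|w|\ge1$ we have the classical expansion
\begin{equation}\label{Cheb}
\log|z-ib\cos\theta|=\log\frac{b|w|}2-2\sum_{r\ge1}\frac{\Re w^{-r}}r\cos r\theta.
\end{equation}
It gives
\begin{equation}\label{U}
\begin{gathered}
U(z)=\frac34\log\frac{b|w|}2-\sum_{k\ge1}\frac{(-1)^kM_k}k\Re w^{-2k},\\
I=\frac9{16}\log\frac b2-\sum_{k\ge1}\frac{M_k^2}k.
\end{gathered}
\end{equation}
In particular, $U$ is uniformly continuous.

The point $z=-u$ corresponds to $w=i/\xi$. Using \eqref{Cheb} at this point, and \eqref{Qd}, we find the Fourier expansion
$$
Q(b\cos\theta)=q_0-2\sum_{k\ge1}\frac{(-1)^kM_k}k\cos2k\theta,
$$
whose constant term is
$$
q_0=4b+\sum_m\kappa_m\Bigl(c_m\log\frac{c_m+s_m}2-s_m+b\Bigr)=2.53942\dots\,.
$$
Comparing with \eqref{U}, we see that for $|y|\le b$,
$$
2U(iy)-Q(y)=\ell:=\frac32\log\frac b2-q_0=-4.69580\dots\,.
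$$

(i) By symmetry, it remains to treat $y=b\cosh x$ with $x>0$. Put $T=e^{2x}$. Differentiating \eqref{U} and \eqref{Qd}, and using $y^2+u^2=b^2(T+\xi^2)(1+T\xi^2)/(4T\xi^2)$, we get
\begin{align*}
\frac12\,\frac{\d}{\d x}\bigl(2U(iy)-Q(y)\bigr)
&=\frac34-\int_0^\infty d(u)\biggl(\frac{\xi^2}{T+\xi^2}+\frac{T\xi^2}{1+T\xi^2}\biggr)\d u\\
&=\frac34-\int_0^\infty d(u)\Bigl(1-\frac us\Bigr)\d u\\
&\qquad-(y^2-b^2)\int_0^\infty\frac{d(u)\,u\,\d u}{s\,(y^2+u^2)}.
\end{align*}
In the last expression, the first integral equals
$$
\tfrac18-b-\tfrac12s_1+2s_2+\tfrac32s_3=0.7519\ldots>\tfrac34.
$$
The second integral is positive. Indeed, $u/(s(y^2+u^2))$ increases on $(0,\frac15]$, since its logarithmic derivative there is at least $1/u-3u/b^2>0$. So the mass $-\frac1{20}$ of $d$ on $(0,\frac1{20})$ is outweighed by the mass $\frac3{40}$ on $(\frac1{20},\frac15)$, and $d$ is positive further on. Thus $2U(iy)-Q(y)$ decreases for $y>b$.

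(ii) Let $u=v+\frac15$, so that $\xi^2\le\xi_2^2<0.441$. We have $M_2,M_3>0$ and $\sum_{k\ge4}|M_k|/k<0.06$. Hence \eqref{U} gives
$$
U(-u)=\frac34\log\frac{u+s}2-\sum_{k\ge1}\frac{M_k\xi^{2k}}k\le\frac34\log\frac{u+s}2-0.42\,\xi^2.
$$
The left-hand side of (ii) is therefore at most
$$
\psi(v)=\varphi(v)+\frac32\log\frac{u+s}2-0.84\,\xi^2.
$$
Its derivative
$$
\psi'(v)=\log\frac{(v+\frac14)^3(1-v)}{v^4}+\frac{1.5+1.68\,\xi^2}s
$$
is decreasing, so $\psi$ is concave. At $v=0.887$ we find $\psi(v)<1.5153$ and $0<\psi'(v)<0.011$. Hence $\psi<1.517<\ell+6.213$ on $[0,1]$.

(iii) The values of $M_k$ and the bound for $k\ge5$ give $\sum_kM_k^2/k<0.1878$. By \eqref{U},
$$
\frac34\ell-I=\frac9{16}\log\frac b2-\frac34q_0+\sum_{k\ge1}\frac{M_k^2}k<-2.7132+0.1878.\qedhere
$$
\end{proof}

\begin{proposition}\label{upper}
If $|\Lambda|\le He^{-24.86n}$, then
$$
\log|\Delta_h|\le6n^2\log(4n)-40.406\,n^2+h\log H+o(n^2).
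$$
\end{proposition}

\begin{proof}
Apply \eqref{analytic} to $g=RP$, where $P$ is a polynomial. The function $2a_1g-a_2g'$ has double zeroes at $t=1,\dots,n$, so the line of integration may be moved to $\Re t=t_0:=\lfloor4n/5\rfloor+\frac12$. After an integration by parts we obtain $L(RP)=\int P\,\d\nu$. Here the complex measure $\nu$ does not depend on $P$, and it has two parts:
\begin{itemize}
\item a density on the line $\Re t=t_0$, of size $O\bigl(H|R(t)|e^{-2\pi|\operatorname{Im}t|}\bigr)$;
\item atoms of mass $-2\Lambda r_j$ at the points $t=-j$, $0\le j<4n$.
\end{itemize}
Put $z=(t-t_0)/(4n)$. Heine's formula gives
\begin{equation}\label{Heine}
|\Delta_h|\le(4n)^{h(h-1)}\int\!\dotsi\!\int\prod_{k\ne l}|z_k-z_l|\,\prod_{k=1}^h\d|\nu|(t_k).
\end{equation}

Let $N=4h/3=4n+O(1)$. Let $\sigma'$ be $N^{-1}$ times the sum of the uniform probability measures on the circles of radius $1/n$ about $z_1,\dots,z_h$. Then $\sigma'-\sigma$ has compact support, finite energy and total mass zero. By \cite[Lemma~I.1.8]{ST}, such a measure satisfies
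$$
\iint\log|z-z'|\,\d(\sigma'-\sigma)(z)\,\d(\sigma'-\sigma)(z')\le0.
$$
The mean of $\log|z-z'|$ over the $k$th and $l$th circles is at least $\log|z_k-z_l|$ if $k\ne l$, and equals $-\log n$ if $k=l$. As $U$ is uniformly continuous, we conclude that
$$
\sum_{k\ne l}\log|z_k-z_l|\le2N\sum_kU(z_k)-N^2I+o(n^2),
$$
uniformly in $z_1,\dots,z_h$. Therefore \eqref{Heine} implies
\begin{equation}\label{separate}
|\Delta_h|\le(4n)^{h(h-1)}e^{-N^2I+o(n^2)}\biggl(\int e^{2NU(z)}\,\d|\nu|\biggr)^h.
\end{equation}

On the line we have $z=iy$, and every linear factor of $R$ has absolute value at least $1/2$. Comparing sums with integrals, we obtain
$$
|R(t)|e^{-2\pi|\operatorname{Im}t|}\le(4n)^{-n}e^{-4nQ(y)}\bigl(n(2+|y|)\bigr)^{O(1)}.
$$
We use Lemma~\ref{potential}\,(i) and, for large $|y|$, the estimate $2U(iy)-Q(y)=-2\pi|y|+O(\log|y|)$. They show that the line contributes at most $H(4n)^{-n}e^{4n\ell+o(n)}$ to the integral in \eqref{separate}.

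At the atom $t=-j$ put $v=j/(4n)$, so that $z=-v-\frac15+O(1/n)$. By \eqref{R} and Stirling's formula,
$$
|r_j|=(4n)^{-n}e^{4n\varphi(v)+O(\log n)}.
$$
Since $4\cdot6.213<24.86$, Lemma~\ref{potential}\,(ii) and the hypothesis on $\Lambda$ give the same bound for the contribution of the atoms.

Substituting in \eqref{separate}, we arrive at
$$
\log|\Delta_h|\le6n^2\log(4n)+h\log H+16n^2\bigl(\tfrac34\ell-I\bigr)+o(n^2).
$$
Lemma~\ref{potential}\,(iii) completes the proof.
\end{proof}

\section{Linear forms in $1$, $\zeta(2)$ and $\zeta(3)$}\label{LF}

For a measure of linear independence we need a nonzero determinant for each $n$ and each choice of the coefficients. A difference equation provides one.

\begin{proposition}\label{nonzero}
At least one of $\Delta_{3n},\dots,\Delta_{3n+3}$ is nonzero.
\end{proposition}

\begin{proof}
Write $M(P)=L(RP)$ for $P\in\Q[t]$, and suppose that all four determinants vanish. Let $m<3n$ be the largest index below $3n$ with $\Delta_m\ne0$. There is a monic polynomial $B$ of degree $m$ with $M(Bt^k)=0$ for $k<m$.

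Suppose that $r$ is the least index with $M(Bt^r)\ne0$. In the basis
$$
1,\ t,\ \dots,\ t^{m-1},\ B,\ tB,\ \dots,\ t^{r-m}B
$$
the matrix of the form $M(PP')$ is block diagonal, and its second block is triangular with respect to the antidiagonal. Hence
$$
\Delta_{r+1}=\pm\Delta_m\,M(Bt^r)^{r-m+1}\ne0.
$$
This forces $r+1\ge3n+4$. So, whether or not $r$ exists,
\begin{equation}\label{orth}
M(Bt^k)=0\quad\text{for }0\le k\le3n+2.
\end{equation}

We now work with formal Laurent series in $1/z$, and apply $L$ and $M$ to them coefficientwise. Put
$$
F(z)=M\biggl(\frac1{z-t}\biggr),\qquad\Phi(z)=L\biggl(\frac1{z-t}\biggr).
$$
By \eqref{shift},
$$
\Phi(z-1)-\Phi(z)=\frac{2a_1}{(z-1)^2}-\frac{2a_2}{(z-1)^3}.
$$
The right-hand side has exactly one pole. For a rational function $\Phi$, the difference on the left has either no pole or at least two. Hence $\Phi$ is not rational. The partial fractions in \eqref{R} give
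$$
F(z)=R(z)\Phi(z)+\sum_j\frac{r_j\lambda_j}{z+j},
$$
so $F$ is not rational either.

Let $A(t)=(t-n)^3(t+4n)$, so that $A(t)R(t+1)=t^4R(t)$. For any polynomial $P$, the function $g=R(t)A(t-1)P(t)$ has a triple zero at $t=1$. For this $g$, identity \eqref{shift} reads
$$
M\bigl(t^4P(t+1)\bigr)=M\bigl(A(t-1)P(t)\bigr).
$$
Applying it to the coefficients of $1/(z+1-t)$, we see that $A(z)F(z+1)-z^4F(z)$ is a polynomial.

Let $E(z)=\sum_{k\ge0}M(Bt^k)z^{-k-1}$. This series differs from $B(z)F(z)$ by a polynomial, and $E(z)=O(z^{-3n-4})$ by \eqref{orth}. Consequently
$$
A(z)B(z)E(z+1)-z^4B(z+1)E(z)
$$
is a polynomial which is $O(1/z)$, and so it vanishes. Thus $E/B$ satisfies the same first-order difference equation as $R$. The series $E/(BR)$ is then invariant under $z\mapsto z+1$, hence constant. It follows that $E$, and therefore $F$, is rational. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th}}]
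The case $a_1=a_2=0$ is trivial. Otherwise, suppose that $|\Lambda|\le H^{-24}$ with $H$ large, and take
$$
n=\lceil1.004\log H\rceil.
$$
Since $1.004\cdot24.86<25$, we have $|\Lambda|\le He^{-24.86n}$. By Proposition~\ref{nonzero} we may choose $h\in\{3n,\dots,3n+3\}$ with $\Delta_h\ne0$. Propositions~\ref{lower} and~\ref{upper} then give
$$
3.002\,n^2\le h\log H+o(n^2)\le\frac3{1.004}\,n^2+o(n^2).
$$
The error terms do not depend on $a_0,a_1,a_2$, so this is impossible once $H$ exceeds an absolute constant.
\end{proof}

\section{Diophantine exponents}\label{DE}

Theorem~\ref{th} shows that no nonzero integer form vanishes. Absorbing the finitely many forms of height less than $H_0$, we obtain a constant $c>0$ such that
\begin{equation}\label{all}
|a_0+a_1\zeta(2)+a_2\zeta(3)|\ge cH^{-24}\quad\text{for all }(a_0,a_1,a_2)\in\Z^3\setminus\{\mathbf0\}.
\end{equation}

\subsection{Irrationality exponents}

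\begin{corollary}\label{mu}
If $(b_0,b_1,b_2)$ and $(c_0,c_1,c_2)$ are linearly independent vectors in $\Q^3$, then
$$
\mu\biggl(\frac{b_0+b_1\zeta(2)+b_2\zeta(3)}{c_0+c_1\zeta(2)+c_2\zeta(3)}\biggr)\le25.
$$
In particular, $\mu(\zeta(3)/\pi^2)\le25$, and $\mu(\zeta(3)+r\pi^2)\le25$ for every $r\in\Q$.
\end{corollary}

\begin{proof}
We may assume that both vectors are integral. Call the quotient $\xi$, and let $|\xi-p/q|<1$. The integers $a_i=qb_i-pc_i$ are $O(q)$ and not all zero. By \eqref{all} we get $|q\xi-p|\gg q^{-24}$.
\end{proof}

\subsection{The exponent of Dauguet and Zudilin}

Let $D_n$ denote the least common multiple of $1,\dots,n$. For $\tau\in\R$, the exponent $s_\tau(\xi_1,\xi_2)$ of \cite[\S\,4.1]{DZ} is the infimum of the numbers $s$ with the following property. For every $\varepsilon>0$ and all large $n$, one has $|a_0+a_1\xi_1+a_2\xi_2|>e^{-sn}$ whenever $(a_0,a_1,a_2)\in\Q^3\setminus\{\mathbf0\}$ satisfies
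$$
D_n^2D_{2n}a_0,\ \ D_na_1,\ \ \frac{D_{2n}}{D_n}a_2\in\Z
\qquad\text{and}\qquad
\max_i|a_i|\le e^{-(\tau+\varepsilon)n}.
$$
The exponent depends on $\xi_1,\xi_2$ only when $\tau<1$, and it does not increase with~$\tau$. The main theorem of \cite{DZ} shows that $s_\tau(\zeta(2),\zeta(3))$ is finite for $\tau\ge\tau_0=0.8996\dots$\,.

\begin{corollary}\label{stau}
For every $\tau<1$,
$$
s_\tau(\zeta(2),\zeta(3))\le100-24\tau.
$$
\end{corollary}

\begin{proof}
Multiplication by $D_n^2D_{2n}=e^{4n+o(n)}$ turns an admissible triple into a nonzero integer triple of height at most $e^{(4-\tau)n}$, provided $n$ is large. By \eqref{all}, the original form has absolute value at least $e^{-(4+24(4-\tau))n+o(n)}$.
\end{proof}

\begin{remarks}
For $\tau\ge\tau_0$, the bound $6.7707\dots$ of \cite{DZ} is much sharper than Corollary~\ref{stau}. The corollary is of interest for smaller $\tau$, and especially for $\tau<0$, where integer coefficients become admissible.

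We have not been able to add $\zeta(4)$ to the three numbers of Theorem~\ref{th}. The construction extends formally if a multiple of $V(g'')$ is added to $L(g)$. But the sums $S_4(j)$ then enlarge the denominators by more than the margin of about $3n^2$ between Propositions~\ref{lower} and~\ref{upper}.
\end{remarks}

\end{document}
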